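\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\begin{document}
\title{Maximal sections of boxes and polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest sections of dimension two and of codimension
two of a box with arbitrary side lengths. The maximum is attained by a
product of diagonals, and its value is the solution of a number
partitioning problem. The planar case rests on an exact formula, valid
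in every dimension and codimension, that expresses the reciprocal volume
of a polydisc section as an average of determinants times permanents.
The formula also gives the largest complex planar sections of every
polydisc. We deduce the sharp density bound for planar projections of
independent random variables with unequal density bounds. In the other
dimensions the problem for boxes is reduced to an algebraic inequality,
which we do not prove.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
52A40, 52A38; 15A15, 60E15.\\
\textit{Key words.} Box sections, polydisc, permanent, rearrangement,
number partitioning, projection densities.

\section{Introduction}

How large can a \(k\)-dimensional section of a rectangular box be? For
the cube, Ky~\cite{Ky} recently proved that one should divide the
coordinates into \(k\) groups of nearly equal size and take a diagonal
in each group. The same construction makes sense in any box. The best
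grouping now depends on the arithmetic of the sides, and it can be far
from balanced. We prove that no other section is larger when the
dimension or the codimension is at most two.

For \(w\in(0,\infty)^n\), let
\(B_w=\prod_i[-\sqrt{w_i}/2,\sqrt{w_i}/2]\), so that the \(w_i\) are the
squared sides. Let \(M(w,k)\) be the maximum of \(|B_w\cap H|_k\) over
the \(k\)-dimensional linear subspaces \(H\). By the Brunn--Minkowski
inequality, affine sections are no larger. Given a partition of \([n]\)
into nonempty blocks \(I_1,\dots,I_k\), choose a main diagonal of the
factor of \(B_w\) that belongs to each block. These diagonals span a
\emph{block section}, which is a box with squared sides
\(\sum_{i\in I_j}w_i\). Hence \(M(w,k)^2\) is at least
\[
 \Phi_k(w)=\max_{I_1,\dots,I_k}\ \prod_{j=1}^k\ \sum_{i\in I_j}w_i .
\]

\begin{theorem}[Maximal sections of boxes]\label{thm:box}
If \(k\le2\) or \(n-k\le2\), then for every \(w\in(0,\infty)^n\),
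\begin{equation}\label{eq:main}
 M(w,k)^2=\Phi_k(w).
\end{equation}
For \(k=2\), the only maximizers are the block sections of optimal
partitions.
\end{theorem}

In particular, the largest section volumes of all boxes of dimension at
most five are determined. For example, the box with squared sides
\(3,3,3,5\) has a largest planar section of area \(\sqrt{48}\). The bound
obtained by embedding this box in the cube of dimension \(14\) is \(7\).

We expect \eqref{eq:main} to hold for all \(n\) and \(k\). We have not
proved it for \(3\le k\le n-3\).

The tool behind the planar case has no restriction on the dimensions.
Let \(D_w=\{\zeta\in\mathbb C^n:|\zeta_i|^2<w_i\text{ for all }i\}\).
For \(S\subset[n]\), write \(w^S=\prod_{i\in S}w_i\), and let \(P[S]\)
be the principal submatrix of \(P\) indexed by \(S\).

\begin{theorem}[The volume of a polydisc section]\label{thm:formula}
Let \(H\subset\mathbb C^n\) be a subspace of complex dimension \(k\).
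For \(\zeta\in D_w\cap H\), let \(P_\zeta\) be the orthogonal projection
onto \(\diag\bigl((1-|\zeta_i|^2/w_i)^{-1/2}\bigr)H\). If \(\zeta\) is
uniformly distributed on \(D_w\cap H\), then
\[
 \frac{\pi^k}{|D_w\cap H|_{2k}}
 =\mathbb E\sum_{|S|=k}\frac{\det P_\zeta[S]\,\per P_\zeta[S]}{w^S}.
\]
\end{theorem}

A block section of \(D_w\) is spanned by the restrictions to the blocks
of a vector \((e^{\mathrm i\theta_i}\sqrt{w_i})_i\).

\begin{theorem}[Complex planar sections]\label{thm:polydisc}
Every subspace \(H\) of complex dimension two satisfies
\(|D_w\cap H|_4\le\pi^2\Phi_2(w)\). Equality holds precisely for the
block sections of optimal partitions.
\end{theorem}

\subsection{The extremal problem for unequal sides}

Ball~\cite{Ball1986} proved that hyperplane sections of the unit cube
have volume at most \(\sqrt2\). Tang and Tkocz~\cite{TT1,TT2} have since
found elementary proofs. In~\cite{Ball1989} Ball determined the largest
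sections of the cube when \(k\mid n\) or \(n\le2k\). Ivanov and
Tsiutsiurupa~\cite{IT} settled the planar case, and Ky~\cite{Ky} settled
all remaining cases. Oleszkiewicz and Pe\l czy\'nski~\cite{OP} proved the
hyperplane theorem for the polydisc. The survey~\cite{NT} gives further
history.

Unequal sides arise naturally in probability. Among independent
variables with prescribed density bounds, uniform variables give a
projection the largest maximal density~\cite{MMX}, and different bounds
give a box. Livshyts, Paouris, and Pivovarov~\cite{LPP} extended Ball's
estimates to this setting, with exponents that depend on the subspace.

Some cases of \eqref{eq:main} follow at once from results on the cube.
These include hyperplanes, and boxes whose squared sides are integers
that can be divided into \(k\) groups with sums differing by at most one
(Section~\ref{sec:projections}). The argument splits each coordinate
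into unit coordinates. In general it loses, because the parts of one
coordinate may then be assigned to different blocks.

\subsection{Proof and consequences}

The square of a real section volume is at most the normalized volume of
the corresponding polydisc section. This follows from the rearrangement
inequality of Brascamp, Lieb, and Luttinger~\cite{BLL}. Over the complex
numbers a Gaussian integral is the reciprocal of a determinant, which is
affine in each weight. This turns the Cauchy--Binet formula into an
integral identity for arbitrary radial functions. We apply the identity
to radial functions whose scales are read from a second Gaussian vector.
Wick's formula then produces the permanents in
Theorem~\ref{thm:formula}.

The permanent of a Gram matrix exceeds the product of its diagonal
entries unless the vectors are orthogonal. It therefore plays the part
of the angular deficit in~\cite{Ky}. In the plane, this excess pays for
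rounding a fractional partition of the coordinates to a true partition.

In codimension two we use a different argument. Affine interpolation
reduces the problem to a one-parameter family of boxes. On this family
we interpolate between the theorems of Ball and Ky. The error is paid
for by a quantitative loss in Ball's inequality.

Section~\ref{sec:consequences} gives the consequences for projection
densities and for the complexity of computing a largest section.

\section{Coordinate projections and rearrangement}
\label{sec:projections}

Let \(A\) be an \(n\times k\) matrix of rank \(k\), with rows
\(\ell_1,\dots,\ell_n\) regarded as linear forms. For \(|S|=k\), let
\(A_S\) be the submatrix of the rows in \(S\), and put
\[
 \Delta_S=|\det A_S|^2,\qquad
 g(w)=\det(A^*\diag(w)A)=\sum_{|S|=k}\Delta_Sw^S .
\]
Every \(k\)-dimensional subspace \(H\), real or complex, is the range of
\(\diag(\sqrt{w_i})A\) for some such \(A\). In the real case let
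\(K=\{x\in\mathbb R^k:|\ell_i(x)|\le1/2\text{ for all }i\}\). Then
\[
 |B_w\cap H|_k^2=G(w),\qquad\text{where}\quad
 G(w)=|K|^2g(w)=\sum_{|S|=k}|K|^2\Delta_S\,w^S .
\]
The coefficient \(|K|^2\Delta_S\) is the squared volume of the image of
\(K\) under \((\ell_i)_{i\in S}\). It is at most one and does not depend
on \(w\). To prove \eqref{eq:main}, we may therefore fix \(A\) and show
that \(G(w)\le\Phi_k(w)\) for all \(w\).

We use the following result, which is Theorem~1.1 of~\cite{Ky}. If
\(N=qk+r\) with \(q\ge1\) and \(0\le r<k\), then every \(k\)-dimensional
central section of \([-1/2,1/2]^N\) has squared volume at most
\(q^{k-r}(q+1)^r\).

\begin{lemma}\label{lem:integer}
If the \(w_i\) are nonnegative integers with sum \(N=qk+r\) as above,
then \(G(w)\le q^{k-r}(q+1)^r\).
\end{lemma}
\begin{proof}
Assume \(g(w)>0\), and form an \(N\times k\) matrix by taking \(w_i\)
copies of \(\ell_i\). This matrix maps \(K\) into a section of
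\([-1/2,1/2]^N\) and multiplies volumes by \(\sqrt{g(w)}\).
\end{proof}

The cases \(k=n\) and \(k=1\) of Theorem~\ref{thm:box} are trivial, the
latter because a diagonal is a diameter. For \(k=n-1\), write
\(G(w)=w^{[n]}\sum_ip_i/w_i\). We have \(p_i\le1\), and the lemma gives
\(\sum_ip_i\le2\). If \(w_1,w_2\) are the two smallest weights, then
\(G(w)\le w^{[n]}(1/w_1+1/w_2)=\Phi_{n-1}(w)\).

\begin{lemma}\label{lem:rearrangement}
Let \(H\subset\mathbb R^n\) have dimension \(k\), and let
\(H_{\mathbb C}\) be its complex span. Then
\[
 |B_w\cap H|_k^2\le\pi^{-k}|D_w\cap H_{\mathbb C}|_{2k}.
\]
\end{lemma}
\begin{proof}
The inequality of~\cite{BLL} concerns integrals
\[
 \int_{(\mathbb R^2)^k}\prod_if_i\Bigl(\sum_jA_{ij}z_j\Bigr)
 \,dz_1\cdots dz_k ,
\]
where \(A\) is real and the \(f_i\) are nonnegative. It states that the
integral does not decrease when each \(f_i\) is replaced by its
symmetric decreasing rearrangement. Take each \(f_i\) to be the
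indicator of \([-1/2,1/2]^2\). The integral is then \(|K|^2\), and the
rearrangement is the indicator of a disc of radius \(\pi^{-1/2}\). Thus
\[
 |K|^2\le\pi^{-k}\,
 \bigl|\{z\in\mathbb C^k:|\ell_i(z)|<1\text{ for all }i\}\bigr|_{2k}.
\]
Multiply both sides by \(g(w)\).
\end{proof}

\section{An exact formula for polydisc sections}
\label{sec:formula}

In this section \(A\) is complex, and \(dz\) denotes \(\pi^{-k}\) times
Lebesgue measure on \(\mathbb C^k\). Put \(s_i(z)=|\ell_i(z)|^2\). For
\(x\in(0,\infty)^n\),
\begin{equation}\label{eq:gauss}
 \int_{\mathbb C^k}e^{-\sum_ix_is_i(z)}\,dz=\frac1{g(x)}.
\end{equation}
This classical identity says that the image of \(dz\) under \((s_i)_i\)
is the Riesz kernel of \(1/g\); see~\cite{SS}. The kernel is a
fundamental solution of the operator \(g(\partial)\). We need this fact
in the following form.

\begin{lemma}\label{lem:identity}
If \(F_1,\dots,F_n\in C^1[0,\infty)\) have bounded support, then
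\begin{equation}\label{eq:identity}
 \int_{\mathbb C^k}\sum_{|S|=k}\Delta_S
 \prod_{i\in S}\bigl(-F_i'(s_i(z))\bigr)\prod_{i\notin S}F_i(s_i(z))\,dz
 =\prod_{i=1}^nF_i(0).
\end{equation}
\end{lemma}
\begin{proof}
For \(F_i(s)=e^{-x_is}\), the integrand is \(g(x)e^{-\sum_ix_is_i}\), so
the identity is \eqref{eq:gauss}. Both sides are linear in each \(F_i\).
The identity therefore holds whenever \(F_i(s)=e^{-s}f_i(e^{-s})\) with
polynomials \(f_i\).

A function \(F_i\) as in the statement has this form with
\(f_i\in C^1[0,1]\). Approximate \(f_i\) in \(C^1[0,1]\) by polynomials.
The resulting functions and their derivatives converge pointwise to
\(F_i\) and \(F_i'\), and are bounded by a fixed multiple of \(e^{-s}\).
Since \(e^{-\sum_is_i}\) is integrable, dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
A coordinate that vanishes on \(H\) can be omitted from both sides, so
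assume that no \(\ell_i\) is zero. Put \(\tau_i=1-s_i(z)\) and
\(L=\{z:\tau_i>0\text{ for all }i\}\). The map
\(z\mapsto\zeta=(\sqrt{w_i}\,\ell_i(z))_i\) takes \(L\) onto
\(D_w\cap H\), and
\begin{equation}\label{eq:complex-volume}
 \pi^{-k}|D_w\cap H|_{2k}=g(w)\int_Ldz .
\end{equation}
For almost every \(y\in\mathbb C^k\), all the \(s_i(y)\) are positive.
For such \(y\), apply Lemma~\ref{lem:identity} to
\[
 F_i(s)=\exp\Bigl(-\frac{w_is_i(y)}{1-s}\Bigr)\quad(s<1),\qquad
 F_i(s)=0\quad(s\ge1).
\]
With \(x_i=w_i/\tau_i\), this gives
\[
 \int_L\sum_S\frac{\Delta_S}{\tau^S}
 \Bigl(\prod_{i\in S}x_is_i(y)\Bigr)e^{-\sum_ix_is_i(y)}\,dz
 =e^{-\sum_iw_is_i(y)} .
\]
We integrate in \(y\). All terms are nonnegative, so the order of
integration may be exchanged.

For fixed \(z\), the measure \(g(x)e^{-\sum_ix_is_i(y)}dy\) is a
centered complex Gaussian law. Put \(X=\diag(x)\). Under this law the
vector \((\sqrt{x_i}\,\ell_i(y))_i\) has covariance
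\[
 X^{1/2}A(A^*XA)^{-1}A^*X^{1/2}=P_\zeta .
\]
By Wick's formula, the expectation of \(\prod_{i\in S}x_is_i(y)\) is
\(\per P_\zeta[S]\). The same expression for \(P_\zeta\) gives
\(\det P_\zeta[S]=\Delta_Sx^S/g(x)\). Since \(x^S\tau^S=w^S\), we obtain
\[
 \int_L\sum_S\frac{\det P_\zeta[S]\,\per P_\zeta[S]}{w^S}\,dz
 =\frac1{g(w)} .
\]
Together with \eqref{eq:complex-volume}, this proves the theorem.
\end{proof}

For an orthogonal projection \(P\) of rank \(k\), define
\[
 R_w(P)=\sum_{\substack{|S|=k\\ \det P[S]>0}}
 w^S\,\frac{\det P[S]}{\per P[S]} .
\]
The denominators are positive by Wick's formula. If \(P\) is the Gram
matrix of vectors \(v_i\in\mathbb C^k\), each ratio depends only on the
lines spanned by these vectors.

\begin{corollary}\label{cor:reduction}
In every dimension and codimension,
\[
 \pi^{-k}|D_w\cap H|_{2k}
 \le\bigl(\mathbb E\,R_w(P_\zeta)^{-1}\bigr)^{-1}.
\]
Consequently \(M(w,k)^2\le\sup_PR_w(P)\), where \(P\) ranges over the
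real orthogonal projections of rank \(k\).
\end{corollary}
\begin{proof}
Cauchy--Binet gives \(\sum_S\det P[S]=1\). By Cauchy--Schwarz,
\[
 1\le R_w(P)\sum_S\frac{\det P[S]\,\per P[S]}{w^S}.
\]
The first assertion now follows from Theorem~\ref{thm:formula}. If \(H\)
is the complex span of a real subspace, every \(P_\zeta\) is real.
Lemma~\ref{lem:rearrangement} gives the second assertion.
\end{proof}

Both Lemma~\ref{lem:rearrangement} and the first inequality of the
corollary are equalities at every block section, balanced or not.

\section{Planar sections and number partitioning}
\label{sec:planar}

Put \(W=\sum_iw_i\), and let \(\delta\) be the minimum of
\(|\sum_i\pm w_i|\) over all choices of signs. Then
\(\Phi_2(w)=(W^2-\delta^2)/4\). The continuous bound is \(W^2/4\), and
the permanents must account for the term \(\delta^2/4\).

\begin{proposition}\label{prop:planar}
Let \(u_1,\dots,u_n\) be unit vectors in \(\mathbb C^2\), and put
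\(t_{ij}=|\langle u_i,u_j\rangle|\). Then
\[
 R:=\sum_{i<j}w_iw_j\,\frac{1-t_{ij}^2}{1+t_{ij}^2}\le\Phi_2(w).
\]
Equality forces \(t_{ij}\in\{0,1\}\) for all \(i,j\).
\end{proposition}
\begin{proof}
Let \(w_1\) be the largest weight. While \(w_1\ge\sum_{i\ge2}w_i\), the
ratio \(\Phi_2/w_1\) is constant and \(R/w_1\) is nonincreasing in
\(w_1\). For both assertions we may therefore assume \(w_1\le W/2\).
Then
\begin{equation}\label{eq:discrepancy}
 2w_1\le W-\delta,\qquad 3\delta\le W .
\end{equation}
The first inequality comes from placing \(w_1\) alone in a block. For
the second, assume \(\delta>0\). The heavier block of an optimal
partition has sum \((W+\delta)/2>w_1\), so it has at least two elements.
Each is at least \(\delta\), since moving a smaller one would reduce the
discrepancy. Thus \((W+\delta)/2\ge2\delta\).

Represent the line of \(u_i\) by its Bloch vector, a unit vector
\(b_i\in\mathbb R^3\). With \(x_{ij}=b_i\cdot b_j\), we have
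\(t_{ij}^2=(1+x_{ij})/2\). For \(-1\le x\le1\),
\begin{equation}\label{eq:kernel}
 \frac{1-x}{3+x}\le\frac{(1-x)(3-x)}8=\frac{1-x}2-\frac{1-x^2}8 ,
\end{equation}
with equality only at \(x=\pm1\). Put \(m=\sum_iw_ib_i\) and
\(T=\sum_iw_ib_ib_i^{\mathsf T}\). Write the largest eigenvalue of \(T\)
as \(W-\eta\), and let \(e\) be a corresponding unit eigenvector. Then
\(0\le\eta\le2W/3\) and \(\tr T^2\le(W-\eta)^2+\eta^2\). Summing
\eqref{eq:kernel} gives
\[
 R\le\frac{W^2-|m|^2}4-\frac{W^2-\tr T^2}{16}
  \le\frac{W^2-|m|^2}4-\frac{\eta(W-\eta)}8 .
\]
It remains to prove
\begin{equation}\label{eq:rounding}
 \delta^2\le|m|^2+\tfrac12\eta(W-\eta).
\end{equation}

If \(\eta\ge\delta\), then \(\delta\le\eta\le W-\delta\) by
\eqref{eq:discrepancy}. Hence
\(\eta(W-\eta)\ge\delta(W-\delta)\ge2\delta^2\), as required.

If \(\eta<\delta\), we use a standard extreme point rounding. Consider
the concave function \(\sum_iw_i(1-\xi_i^2)\) on the polytope
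\[
 \Bigl\{\xi\in[-1,1]^n:\sum_iw_i\xi_i=m\cdot e\Bigr\}.
\]
It equals \(\eta\) at \(\xi_i=b_i\cdot e\), so it is at most \(\eta\) at
some vertex \(\xi\). All coordinates of this vertex are signs, except
possibly one, say \(\xi_j\). Replace \(\xi_j\) by a random sign with
mean \(\xi_j\). The second moment of the resulting signed sum gives
\[
 \delta^2\le(m\cdot e)^2+w_j^2(1-\xi_j^2)\le|m|^2+w_1\eta .
\]
Finally \(w_1\le(W-\delta)/2\le(W-\eta)/2\). This proves
\eqref{eq:rounding}. Equality in the proposition requires equality in
\eqref{eq:kernel} for every pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polydisc} and of
Theorem~\ref{thm:box} for \(k=2\)]
Omitting a coordinate that vanishes on \(H\) preserves the section and
strictly decreases \(\Phi_2\). We may assume there is no such
coordinate. Each \(P_\zeta\) is then the Gram matrix of nonzero vectors
in \(\mathbb C^2\). For their normalizations, the sum in
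Proposition~\ref{prop:planar} is \(R_w(P_\zeta)\).
Corollary~\ref{cor:reduction} gives the bound for the polydisc, and
Lemma~\ref{lem:rearrangement} gives it for the box.

Suppose equality holds for the polydisc. By continuity,
\(R_w(P_\zeta)=\Phi_2(w)\) for every \(\zeta\). The rows of \(A\) thus
form two classes \(I_1,I_2\) of parallel forms. Choose coordinates in
which \(\ell_i(z)=\alpha_iz_j\) for \(i\in I_j\), with
\(\max_{i\in I_j}|\alpha_i|=1\). The section has volume
\(\pi^2\prod_j\sum_{i\in I_j}w_i|\alpha_i|^2\). Hence every
\(|\alpha_i|\) is one and the partition is optimal. Equality for the box
implies equality for the complex span, so the same conclusion applies.
\end{proof}

\section{Sections of codimension two}
\label{sec:codimension}

Let \(k=n-2\), with \(n\ge4\), and let \(A\) be real. Write \(p_{ij}\)
for the coefficient of \(G\) that belongs to the complement of
\(\{i,j\}\). Order the weights increasingly and put \(y_i=1/w_i\). A
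partition into \(n-2\) blocks has either one triple or two pairs.
Therefore
\begin{equation}\label{eq:codim-target}
 \frac{G(w)}{w^{[n]}}=\sum_{i<j}p_{ij}y_iy_j,\qquad
 \frac{\Phi_{n-2}(w)}{w^{[n]}}
 =\max\{y_1y_2+y_1y_3+y_2y_3,\ (y_1+y_4)(y_2+y_3)\}.
\end{equation}
The first expression increases with each \(y_i\), and the second
involves only the first four. After scaling, we may thus assume
\(w_i=1\) for all \(i\ge4\). Put
\[
 p=p_{12},\quad B=p_{13}+p_{23},\quad
 C_j=\sum_{i\ge4}p_{ji}\ \ (j\le3),\quad C=C_1+C_2,\quad
 E=\sum_{4\le i<j}p_{ij}.
\]
Then
\[
 G(w_1,w_2,w_3)=pw_3+p_{13}w_2+p_{23}w_1
 +C_1w_2w_3+C_2w_1w_3+C_3w_1w_2+Ew_1w_2w_3 ,
\]
and we must prove
\begin{equation}\label{eq:three}
 G(w_1,w_2,w_3)\le w_2+w_3+w_1\max\{1,w_2+w_3\}
 \qquad(0\le w_1\le w_2\le w_3\le1).
\end{equation}
Lemma~\ref{lem:integer} gives
\begin{equation}\label{eq:known}
 \begin{gathered}
 G(0,0,1)\le1,\qquad G(0,1,1)\le2,\qquad G(1,0,1)\le2,\\
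 G(1,1,1)\le4,\qquad G(\tfrac12,\tfrac12,\tfrac12)\le\tfrac32 .
 \end{gathered}
\end{equation}
For the last bound, double all \(n\) weights to obtain integers with sum
\(2k+1\).

\subsection{Reduction to one family of boxes}

Both sides of \eqref{eq:three} are affine in \(w_1\), so it suffices to
take \(w_1=0\) or \(w_1=w_2\). In the first case,
\[
 G(0,w_2,w_3)\le pw_3+(2-p)w_2\le w_2+w_3 .
\]
Now let \(w_1=w_2=a\). The left side is affine in \(w_3\), and the right
side is affine on each side of \(1-a\). It suffices to take \(w_3=1\),
\(w_3=a\), and, when \(a<1/2\), also \(w_3=1-a\).

For \(w_3=1\), interpolation between the first four bounds in
\eqref{eq:known} gives \(G(a,a,1)\le(1+a)^2\), as required. For
\(w_3=a\), the function \(G(a,a,a)/a\) is nondecreasing and convex. It
is at most \(3\) at \(a=1/2\) and at most \(4\) at \(a=1\). Hence
\(G(a,a,a)\le3a\) on \([0,1/2]\) and \(G(a,a,a)\le2a+2a^2\) on
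\([1/2,1]\), again as required.

It remains to show that the cubic
\begin{align*}
 Q(a)&=1+a-G(a,a,1-a)\\
     &=1+a-(1-a)p-aB-a(1-a)C-a^2C_3-a^2(1-a)E
\end{align*}
is nonnegative on \([0,1/2]\). These are boxes for which a triple and
two pairs give the same volume. Introduce the deficits
\[
 \varepsilon=1-p,\qquad \sigma_j=2-p-p_{j3}-C_j\quad(j=1,2),\qquad
 \sigma=\sigma_1+\sigma_2,\qquad \mu=\varepsilon+\sigma .
\]
By \eqref{eq:known}, they are nonnegative, and so is \(Q(1/2)\). We have
\(Q(0)=\varepsilon\) and \(Q'(0)=\sigma-3\varepsilon\), and the
coefficient of \(a^3\) is \(E\). Hermite interpolation at \(0,0,1/2\)
gives
\[
 Q(a)=(1-2a)\bigl[(1-a)\varepsilon+a\sigma-\tfrac12a^2E\bigr]
      +4a^2Q(\tfrac12).
\]
On \([0,1/2]\), both \(1-a\) and \(a\) are at least \(2a^2\). Therefore
\[
 Q(a)\ge\tfrac12a^2(1-2a)\bigl[4\mu+8Q(\tfrac12)-E\bigr].
\]
The next lemma completes the proof of Theorem~\ref{thm:box}.

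\subsection{The interpolation error}

\begin{lemma}\label{lem:error}
One has \(E\le4\mu+8Q(1/2)\).
\end{lemma}
\begin{proof}
Suppose not. We show that one of the hyperplane bounds in
\eqref{eq:known} is then nearly attained by a normal vector that is too
far from Ball's extremizer.

The assumption gives \(E>4\mu\). Since \(p+B+C+C_3+E\le4\), it also
gives
\[
 4\mu<E-8Q(\tfrac12)=2(C+C_3+E)+4p+4B-12\le2p+2B-4 .
\]
Substituting \(B=4-2p-C-\sigma\), we find
\begin{equation}\label{eq:C}
 C<1-\varepsilon-3\sigma\le p .
\end{equation}
In particular \(p>0\), so \(\ell_3,\dots,\ell_n\) form a basis. Write
\(\ell_1=\sum_{i\ge3}\alpha_i\ell_i\) and
\(\ell_2=\sum_{i\ge3}\beta_i\ell_i\). Comparing determinants gives, for
distinct \(i,j\ge3\),
\[
 p_{2i}=p\alpha_i^2,\qquad p_{1i}=p\beta_i^2,\qquad
 p_{ij}=p(\alpha_i\beta_j-\alpha_j\beta_i)^2 .
\]
Lagrange's identity yields \(pE\le C_1C_2\). By symmetry assume
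\(C_2\le C_1\). With \eqref{eq:C}, we obtain \(E<1/4\) and
\(E\le C_2\). Thus \(\mu<1/16\) and \(\mu<C_2/4\).

Put
\[
 u=\sum_{i\ge3}\alpha_i^2,\qquad
 x=\frac1u\sum_{i\ge4}\alpha_i^2=\frac{C_2}{pu}>0 .
\]
Here \(pu=1+\varepsilon-\sigma_2\le17/16\). By \eqref{eq:C},
\[
 2x<\frac{1-\varepsilon-3\sigma}{1+\varepsilon-\sigma}
   =1-\frac{2\mu}{1+\varepsilon-\sigma}\le1-\frac{32}{17}\mu .
\]
We conclude that \(0<x<1/2\) and
\begin{equation}\label{eq:mu-upper}
 \mu<\min\Bigl\{\frac x3,\ \frac1{16},\ \frac{17}{32}(1-2x)\Bigr\}.
\end{equation}

We now bound \(\mu\) from below. Let the \(U_i\) be independent and
uniform on \([-1,1]\). Put \(Z=u^{-1/2}\sum_{i\ge3}\alpha_iU_i\) and
\(\rho=\mathbb P(|Z|\le1)\). In the coordinates
\(\ell_3,\dots,\ell_n\), the body \(K\) has volume \(\sqrt p\). Dropping
the constraint from \(\ell_2\) gives
\(\sqrt p\le\mathbb P(|Z|\le u^{-1/2})\). If \(u\ge1\), then
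\(\varepsilon\ge1-\rho^2\). If \(u<1\), the symmetry and unimodality of
\(Z\) give \(pu\le\rho^2\), and so \(\sigma_2\ge1-\rho^2\). In both
cases
\begin{equation}\label{eq:mu-lower}
 \mu\ge1-\rho^2 .
\end{equation}

Write \(Z=\pm cU_3+Y\), with \(c=\sqrt{1-x}\), and put \(r=\sqrt{x/2}\).
The squared coefficients of \(Y\) sum to \(x\). By Ball's hyperplane
theorem~\cite{Ball1986}, its density is at most \(1/(2r)\). Hence
\(\mathbb P(|Y|>s)\ge1-s/r\). The quantity \(v=(1-c)/r\) increases with
\(x\) and lies in \((0,2-\sqrt2)\). In terms of \(v\), we have
\(r=2v/(2+v^2)\) and \(c=(2-v^2)/(2+v^2)\), so \(x\le2v^2\). By symmetry,
\[
 1-\rho\ge\mathbb P(cU_3+|Y|>1)
 \ge\frac1{2c}\int_{1-c}^{r}\Bigl(1-\frac sr\Bigr)ds
 =\frac{v(1-v)^2}{4-2v^2}=:h(v).
\]
Thus \(\mu\ge2h-h^2\) by \eqref{eq:mu-lower}. On \((0,0.6)\) we have
\(h<0.1\), and \(h\) is log-concave because
\[
 (\log h)''=-\frac1{v^2}-\frac2{(1-v)^2}+\frac{2(2+v^2)}{(2-v^2)^2}<0 .
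\]
Its minimum on a subinterval is therefore attained at an endpoint.
Direct evaluation gives \(h(0.3)>0.038\), \(h(0.55)>0.0328\), and
\(h(0.586)>0.0303\). There are three cases.
\begin{enumerate}
\item If \(v\le0.3\), then \(h\ge0.12v\). Hence
\(\mu\ge1.9h\ge0.2v\ge2v^2/3\ge x/3\).
\item If \(0.3\le v\le0.55\), then \(h>0.0328\). Hence
\(\mu>0.064>1/16\).
\item If \(0.55\le v<2-\sqrt2\), then \(x>4/9\) and \(h>0.0303\). Hence
\(\mu>0.0596>17/288>\frac{17}{32}(1-2x)\).
\end{enumerate}
Each case contradicts \eqref{eq:mu-upper}.
\end{proof}

\section{Consequences and further connections}
\label{sec:consequences}

\subsection{Projection densities}

\begin{corollary}[Planar projections of product measures]
\label{cor:density}
Let \(n\ge4\), and let \(X_1,\dots,X_n\) be independent real random
variables whose densities are bounded by \(M_1\ge\dots\ge M_n\). The
orthogonal projection of \((X_1,\dots,X_n)\) onto any plane has a
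density \(f\) satisfying
\[
 \|f\|_\infty^2\le\max\bigl\{M_1^2M_2^2+M_1^2M_3^2+M_2^2M_3^2,\
 (M_1^2+M_4^2)(M_2^2+M_3^2)\bigr\}.
\]
For a projection of rank \(n-2\), the bound is
\(\Phi_2(M_1^{-2},\dots,M_n^{-2})\prod_iM_i^2\). Both bounds are
attained for every choice of the \(M_i\).
\end{corollary}
\begin{proof}
By~\cite[Theorem~1.4]{MMX}, the maximal density of the projection does
not decrease when each \(X_i\) is replaced by a uniform variable on a
centered interval of length \(1/M_i\). The vector is then uniform on
\(B_w\), with \(w_i=M_i^{-2}\). By Brunn--Minkowski, the maximal density
is \(\prod_iM_i\) times the volume of the section of \(B_w\) by the
kernel of the projection. Apply Theorem~\ref{thm:box} and
\eqref{eq:codim-target}.
\end{proof}

\subsection{Computing a largest section}

For integer weights with sum \(W\), Theorem~\ref{thm:box} shows that
\(B_w\) has a planar section of area at least \(W/2\) exactly when the
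weights can be divided into two groups of equal sum. The latter problem
is NP-complete~\cite{Karp}. It is therefore NP-hard to decide, from the
squared sides of a box, whether it has a planar section of area at least
a given rational number.

\subsection{Open questions}

\paragraph{Question 1. Does the planar inequality hold in every rank?}
Is \(R_w(P)\le\Phi_k(w)\) for every orthogonal projection \(P\) of rank
\(k\)? By Corollary~\ref{cor:reduction}, a positive answer would prove
\eqref{eq:main} and its analogue for polydiscs in all dimensions. There
is no room to spare, even far from block sections. Let \(w_i=1\), and
let \(P\) project onto the hyperplane perpendicular to the main
diagonal. For \(|S|=n-1\), we have \(\det P[S]=1/n\) and
\[
 \per P[S]=\int_0^\infty e^{-t}(1-t/n)^{n-1}\,dt\longrightarrow\frac12
 \qquad(n\to\infty).
\]
Thus \(R_w(P)\) tends to \(2=\Phi_{n-1}(w)\).

\paragraph{Question 2. What happens in six dimensions?}
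The first case of \eqref{eq:main} that Theorem~\ref{thm:box} leaves open
is \((n,k)=(6,3)\). By Corollary~\ref{cor:reduction}, it would follow
from the inequality in Question~1 for six lines in \(\mathbb R^3\).

\end{document}
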